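# Anomalies of Monopole Strings in Five Dimensions: Exact Cancellation at Any Charge and the Origin of $N^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study strings obtained by lifting smooth monopoles to five-dimensional gauge theories with Dirac fermions. We prove that the anomalies of their zero modes cancel against inflow for every gauge group, representation and magnetic charge. The result covers global anomalies and those involving the collective coordinates. For $SU(2)$ and charge $N$, the number of zero modes grows as $N$ but their normal bundle anomaly grows as $N^3$, and no counterterm can change this. For $N=1$ we find the exact zero-mode spectrum for all isospins and Yukawa couplings, proving a conjecture of Boyarsky, Harvey and Ruchayskiy. The dyon is not chiral, and it cancels a $U(1)$ anomaly.

## 1. Introduction

The normal bundle anomaly of the M5-brane [2] is cancelled by inflow from the cubic Chern–Simons term of supergravity [3]. For $N$ branes this mechanism predicts an anomaly of order $N^3$ [4]. The prediction comes from the bulk, and it is hard to check against the degrees of freedom on the branes.

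Boyarsky, Harvey and Ruchayskiy [1] proposed a model in which both sides can be computed: the 't Hooft–Polyakov monopole of $SU(2)$, viewed as a string in five dimensions. For unit charge and fermions of isospin $\frac12$ or $1$, they showed that the local tangent and normal bundle anomalies of the Jackiw–Rebbi modes [5] cancel against induced Chern–Simons terms. Three problems remained.

- For higher isospin, cancellation rested on a guess for the spins of the zero modes.
- For $N>1$ they argued that no $N^3$ anomaly arises, and took this as a warning about [4].
- The Abelian effective theory appeared to contain a chiral dyon whose anomaly nothing cancelled.

Later work has addressed parts of this picture. Katz, Kim, Tarazi and Vafa [6] computed the local inflow for arbitrary charges and inferred the world-sheet anomaly by assuming cancellation. Craig and Madden [7] used the unit-charge string with additional color indices and a bare mass. Wang, Wen and Witten [8] identified the spins for isospin $\frac32$, and Brennan [9] analyzed massless fermions on spherical monopoles. Local anomalies of fermions bound by a varying mass were treated in general in [10]. We know of no derivation of the full anomaly of a multiple string from its own zero modes, nor of a proof of the guess in [1].

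We settle all three problems and extend the cancellation to global anomalies. After describing the model (Section 2), we determine the zero modes for $N=1$ exactly, excluding the accidental pairs that an index cannot see (Section 3). For general charge we compute the bundle of zero modes over the space of collective coordinates (Section 4). We then recall the bulk action (Section 5) and prove the main result, the cancellation of all anomalies (Section 6). The $N^3$ term turns out to be present, and we identify the modes that carry it (Section 7). Finally we discuss the dyon and M-theory (Section 8).

The index theorem of Section 4 is an equivariant version of known results [11, 12], and we include a short proof. The description of fermion anomalies by $\eta$-invariants [13] is taken as input.

## 2. The Model

Take a compact gauge group $G$, an adjoint Higgs field $\Phi$, and Dirac fermions in any unitary representation. Their mass matrix is $M=\lambda\Phi+m$, with $m$ a gauge-invariant bare mass. The gauge coupling is absorbed into the fields.

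Let $y\in\mathbb R^3$ be transverse to the world-sheet $\Sigma$, with $r=|y|$ and $\hat y=y/r$. The transverse Dirac Hamiltonian is off-diagonal in world-sheet chirality. Its blocks are

$$
L=\sigma\cdot\nabla-M,\qquad L^\dagger=-\sigma\cdot\nabla-M,\qquad \nabla=\partial-iA. \tag{1}
$$

Square integrable solutions of $L\psi=0$ and of $L^\dagger\psi=0$ give complex Weyl fermions of opposite chiralities on $\Sigma$.

### 2.1 Fields at Infinity

For $n>0$, let $S_n$ be the $n$-dimensional irreducible representation of $Spin(3)$. Set $S_0=0$ and $S_{-n}=-S_n$. Let $\mathcal O(n)$ be the homogeneous line bundle on $S^2$ on whose fiber at $\hat y$ the rotation generator $\hat y\cdot J$ equals $n/2$. We orient $S^2$ so that $\mathcal O(n)$ has degree $n$.

Let $G_0$ be the group of gauge and flavor transformations preserving the asymptotic Higgs field, masses and magnetic charge. The symmetry of the boundary conditions is $\Gamma=Spin(3)\times G_0$. On the sphere at infinity, the fermions of positive mass form a bundle

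$$
E_+=\bigoplus_n \mathcal O(n)\otimes V_n , \tag{2}
$$

where the $V_n$ are representations of $G_0$.

For $SU(2)$ with isospin $T$ and magnetic charge $N$, the component of electric charge $q\in\{-T,\dots,T\}$ has $n=2qN$. Its mass is $\lambda vq+m$, where $v$ is the Higgs expectation value.

### 2.2 Collective Coordinates

A *family of strings* is a compact $\Gamma$-manifold $\mathcal M$, possibly with boundary, that parametrizes smooth transverse configurations modulo gauge transformations trivial at infinity. The configurations need not solve the field equations. The main example is any compact invariant region of the framed BPS moduli space [14].

In radial gauge, the precise data are a Hermitian $\Gamma$-bundle $E\to\mathcal M$ and $\Gamma$-covariant Hermitian matrices $A_i(b,y)$ and $M(b,y)$ acting on $E_b$. We require

$$
A\to0,\qquad M\to M_\infty(b,\hat y)\qquad\text{uniformly as } r\to\infty .
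$$

Here $M_\infty$ is smooth and invertible, and its positive eigenbundle is equivariantly isomorphic to (2).

For integer $T$, invertibility requires a mass for the neutral fermion, which may be arbitrarily small. That fermion has $n=0$ and drops out of the anomaly. Section 3 does not need this mass.

## 3. Zero Modes for $N=1$

Consider the spherical $SU(2)$ background

$$
A_i=\frac{1-w(r)}{r}\,(\hat y\times T)_i,\qquad M=M_q(r)\ \text{ on the eigenspace } \hat y\cdot T=q. \tag{3}
$$

We assume that $w$ and $M_q$ are continuous and bounded, that $w>0$, and that $w=1+O(r)$ at the origin. We also assume $M_q(r)\to\mu_q$ at infinity, with $\mu_q\ne0$ for $q\neq0$.

Positivity of $w$ holds for the BPS profile $vr/\sinh vr$. It also holds for any minimizer of the radial energy. Indeed, $|w|$ is then a minimizer too, and a nonzero solution of the radial equation for $w$ cannot have a double zero.

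**Theorem 1.** *For every isospin, as representations of $J=\ell+T+\sigma/2$,*

$$
\ker L=\bigoplus_{q>0:\ \mu_q>0>\mu_{-q}}S_{2q},\qquad
\ker L^\dagger=\bigoplus_{q>0:\ \mu_q<0<\mu_{-q}}S_{2q}. \tag{4}
$$

For $m=0$ and any $\lambda>0$, the modes therefore have one chirality. Their spins are $T-\frac12,T-\frac32,\dots$, down to $\frac12$ or $0$, each occurring once. This is the guess of [1]. The number of modes is $T(T+1)$ for integer $T$ and $(T+\frac12)^2$ otherwise. A bare mass removes the multiplet $S_{2q}$ when $|m|$ passes $\lambda vq$.

*Proof.* Write $\sigma_r=\sigma\cdot\hat y$ and $T_\perp=T-\hat y(\hat y\cdot T)$. We have

$$
\sigma_r\,\sigma\cdot\nabla=\partial_r-\frac1r\,\sigma\cdot\big(\ell+(1-w)T_\perp\big),
\qquad
\sigma\cdot(\ell+T_\perp)+1=\sigma\cdot J-\sigma_r\,\hat y\cdot J .
$$

With $u=r\psi$, the equation $L\psi=0$ becomes

$$
u'=\Big[\frac{\sigma\cdot J-\sigma_r\,\hat y\cdot J-w\,\sigma\cdot T_\perp}{r}+\sigma_rM\Big]u. \tag{5}
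$$

We count solutions in $L^2(dr)$. Such a solution also solves the equation at the origin, because a cutoff at radius $\epsilon$ produces an error $O(\epsilon^{1/2})$ against a test function.

A multiplet of spin $j$ is determined by its values on the positive 3-axis. These form a map $U(r):S_{2j+1}\to S_2\otimes S_{2T+1}$ that commutes with rotations about the axis. Thus

$$
U=\sum u_{q,s}\,|s,q\rangle\langle j,q+\tfrac s2|,\qquad s=\pm1,\quad |q|\le T,\quad |q+\tfrac s2|\le j .
$$

Equation (5) now reads

$$
U'=\frac1r\sum_{a=1,2}\big(\sigma_aUJ_a-w\,\sigma_aT_aU\big)+\sigma_3MU .
$$

After multiplying $u_{q,s}$ by $(-1)^{T-q}$, its components are

$$
\begin{aligned}
u_{q,-}'&=-M_q\,u_{q,-}+\frac{a_q}{r}\,u_{q,+}+\frac{w\,b_{q-1}}{r}\,u_{q-1,+},\\
u_{q,+}'&=\ \ M_q\,u_{q,+}+\frac{a_q}{r}\,u_{q,-}+\frac{w\,b_{q}}{r}\,u_{q+1,-},
\end{aligned} \tag{6}
$$

where $a_q=\sqrt{(j+\frac12)^2-q^2}$ and $b_q=\sqrt{T(T+1)-q(q+1)}$.

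Order the components as $\dots,(q,-),(q,+),(q+1,-),\dots$. Then (6) has the form $u'=C(r)u$, where $C$ is real, symmetric and *tridiagonal with positive off-diagonal entries*. We apply the Lemma of Appendix A, which requires an involution at each end.

*At the origin,* $rC\to C_0$, the restriction of $\sigma\cdot\ell+1$. Its eigenvalues are nonzero integers. Its diagonal vanishes, so exactly half of its $d$ eigenvalues are positive. Take $\Theta_0=\operatorname{sgn}C_0$. Then $\{\Theta_0,C_0\}\ge2$ and $p_0=d/2$. The positive eigenspace is nonnegative in the sense of Appendix A, by the remark in Step 1 there.

*At infinity,* let $\Theta_\infty=\operatorname{sgn}(s\mu_q)$ on the components with $q\ne0$. Let it exchange the two components with $q=0$, if they are present.

The matrix $\{\Theta_\infty,C\}$ tends to $2|\mu_q|$ on the $q\neq0$ block. It equals $2a_0/r\ge2/r$ on the $q=0$ block, and the mixed block is $O(1/r)$. Hence $\{\Theta_\infty,C\}\ge3/(2r)$ for large $r$. The $+1$ eigenspace is spanned by coordinate vectors and at most one sum of two adjacent coordinate vectors, so it is nonnegative.

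Each complete pair $(q,\pm)$ contributes one to the dimension $p_\infty$ of this eigenspace. If $j\ge T+\frac12$, all pairs are complete and $p_\infty=p_0$. Otherwise put $q=j+\frac12$. The unpaired components are $(-q,+)$ and $(q,-)$, which gives

$$
p_0-p_\infty=\tfrac12(\operatorname{sgn}\mu_q-\operatorname{sgn}\mu_{-q}).
$$

By the Lemma, spin $j$ occurs in $\ker L$ exactly $\max(p_0-p_\infty,0)$ times. Replacing $M$ by $-M$ gives $\ker L^\dagger$. ∎

## 4. Zero Modes for Arbitrary Charge

As the collective coordinates vary, the zero modes sweep out a bundle over $\mathcal M$. The world-sheet theory is a sigma model with fermions valued in this bundle [15].

If the number of zero modes jumps, one also keeps finitely many massive modes. In either case one obtains $\Gamma$-bundles $\mathcal K^\pm$ for the two chiralities. Their difference $\mathcal K=\mathcal K^+-\mathcal K^-$ is the index of $L$ in the equivariant K-group $K_\Gamma(\mathcal M)$ [16].

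**Theorem 2.** *For every family of strings,*

$$
\mathcal K=W:=\sum_n S_n\otimes V_n\qquad\text{in }K_\Gamma(\mathcal M), \tag{7}
$$

*where the representation $W$ is regarded as a constant bundle.*

*Proof.* We follow the pattern of Atiyah's proof of Bott periodicity [16].

Multiplication by a bounded function vanishing at infinity is compact as a map $H^1\to L^2$. So $L$ differs by a compact family from $L^0=\sigma\cdot\partial-\rho M_\infty$, where $\rho(r)$ rises from $0$ near the origin to $1$ at large $r$. Now

$$
\|L^0\psi\|^2=\|\partial\psi\|^2+\|\rho M_\infty\psi\|^2+\langle\psi,\sigma\cdot\partial(\rho M_\infty)\,\psi\rangle ,
$$

and $\partial(\rho M_\infty)=O(1/r)$. This identity and its analog for the adjoint show that $L^0$ is Fredholm.

Deform $M_\infty$ linearly to $2P-1$, where $P$ projects onto its positive eigenspace. The index is then a homotopy invariant of $P$. It is additive, and it commutes with tensoring by representations of $\Gamma$. It vanishes for $P=0$ and $P=1$, since $\sigma\cdot\partial\pm1$ is invertible.

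Moreover, the index depends only on the range of $P$ as a $\Gamma$-bundle. Suppose $g$ is an equivariant isometry from the range of $P$ to that of $P'$. The subspaces $\{x\cos t\oplus gx\sin t\}$ then give a homotopy from $P\oplus0$ to $0\oplus P'$.

It remains to find the index $k_n$ associated with $\mathcal O(n)$. Diagonalizing $\sigma\cdot\hat y$ splits the constant bundle $S_2$ as $\mathcal O(1)\oplus\mathcal O(-1)$. Hence

$$
S_2\otimes k_n=k_{n+1}+k_{n-1}.
$$

We know $k_0=0$, and Theorem 1 with $T=\frac12$ gives $k_1=S_1$. The unique solution of the recursion is $k_n=S_n$. ∎

For BPS monopoles with $0<\lambda<3$ we show in Appendix B that $\ker L^\dagger=0$. In that range $\mathcal K$ is the actual bundle of zero modes, for every charge.

## 5. Effective Action in the Bulk

On a closed odd-dimensional spin manifold, let $\xi(F)=\frac12(\eta+\dim\ker)$ for the Dirac operator coupled to a bundle $F$. We use the Atiyah–Patodi–Singer theorem [17] in the following form. If the manifold and bundle bound $X$, with product data near the boundary, then

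$$
\xi(F)\equiv\int_X\hat A\,\operatorname{ch}F\pmod 1. \tag{8}
$$

In particular, changing the connection changes $\xi$ modulo $1$ by the integral of the corresponding transgression form.

With a regulator of negative mass, integrating out the massive fermions gives the phase $\exp(-2\pi i\,\xi(E_+))$ [13]. Locally this is the Chern–Simons action with six-form $-2\pi[\hat A\operatorname{ch}E_+]_6$. For $SU(2)$ it reproduces the two terms found in [1].

The anomalies of a two-dimensional theory are measured on closed spin three-manifolds $Y$, mapping tori included [13]. A background on $Y$ consists of a metric, a principal $\Gamma$-bundle $\mathcal P$ with connection, and a section $\varphi$ of $\mathcal P\times_\Gamma\mathcal M$ describing the collective coordinates.

These data turn every $\Gamma$-bundle on $\mathcal M$ with invariant connection into a bundle with connection on $Y$. They also define the normal bundle $\nu$ and its sphere bundle $\pi:Z\to Y$, which is the boundary of a tube around the string. The zero modes and the bulk contribute the phases

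$$
\alpha_{\rm zm}=e^{-2\pi i\,\xi_Y(\mathcal K)},\qquad \alpha_{\rm in}=e^{2\pi i\,\xi_Z(E_+)}. \tag{9}
$$

The sign in $\alpha_{\rm in}$ arises because the bulk lies outside the tube. This relative sign does not depend on the charge or the representation, and it is the one found for the doublet in [1].

## 6. Anomaly Cancellation

### 6.1 Local Anomalies

Consider the sphere bundle over a four-manifold $X$, and let $e$ be the Chern form of $\mathcal O(1)$. The vertical tangent bundle is $T_v=\mathcal O(2)$. The splitting of $S_2$ gives $4e^2=p_1(\nu)$ in cohomology. Integration over the fiber therefore gives the Bott–Cattaneo formulae [18]

$$
\pi_*1=\pi_*e^2=0,\qquad \pi_*e=1,\qquad \pi_*e^3=\tfrac14p_1(\nu).
$$

These hold as identities of forms. Their left sides are invariant polynomials in the curvature of $\nu$, and so are determined by their universal cohomology classes.

The terms odd in $e$ in the six-form part of $\hat A(TX)\hat A(T_v)\,e^{ne}\operatorname{ch}V$ are

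$$
ne\operatorname{ch}_2V+\dim V\Big[\frac{n^3e^3}{6}-\frac{ne\,\big(p_1(TX)+4e^2\big)}{24}\Big].
$$

The inflow is thus governed by the polynomial

$$
I_4=\sum_n\Big\{n\operatorname{ch}_2V_n+\dim V_n\Big[\frac{n^3-n}{24}\,p_1(\nu)-\frac{n}{24}\,p_1(TX)\Big]\Big\}, \tag{10}
$$

which has the structure found in [6].

On the world-sheet side, summing the squares of the weights of $S_n$ gives $\operatorname{ch}S_n=n+\frac{n^3-n}{24}p_1(\nu)+\cdots$. Therefore

$$
\pi_*\big[\hat A(TX)\hat A(T_v)\operatorname{ch}E_+\big]_6=I_4=\big[\hat A(TX)\operatorname{ch}W\big]_4 . \tag{11}
$$

By Theorem 2, the anomaly polynomial of the zero modes differs from $I_4$ by the derivative of a gauge-invariant form. The local anomalies cancel.

### 6.2 Global Anomalies

Complete cancellation requires more. The product of the phases (9) must be the exponentiated integral of a globally defined local three-form. Such a phase is absorbed by a world-sheet Wess–Zumino term with that field strength, as in the Green–Schwarz mechanism [13, 19].

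**Theorem 3.** *For every gauge group, Dirac representation and family of strings, there is a gauge-invariant three-form $H$, built locally from the metric, the connection and $\varphi$, such that*

$$
\alpha_{\rm zm}\,\alpha_{\rm in}=\exp\Big(2\pi i\int_YH\Big) \tag{12}
$$

*for all backgrounds on all closed spin three-manifolds.*

*Proof.* The field $\varphi$ need not extend over a four-manifold, so (11) is not enough. We first eliminate $\varphi$.

Write $W=W^+-W^-$. By Theorem 2 there is a $\Gamma$-bundle $\mathcal U$ on $\mathcal M$ and an equivariant unitary isomorphism

$$
\mathcal K^+\oplus W^-\oplus\mathcal U\;\cong\;\mathcal K^-\oplus W^+\oplus\mathcal U .
$$

Fix this isomorphism and an invariant connection on $\mathcal U$, independently of $Y$. On any $Y$ the two sides then give two connections on the same bundle.

Let $H_1$ be the transgression form of $\operatorname{ch}_2$ between these connections. It is gauge invariant because the difference of two connections is a tensor. By (8),

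$$
\xi_Y(W)-\xi_Y(\mathcal K)\equiv\int_YH_1,\qquad dH_1=\operatorname{ch}_2W-\operatorname{ch}_2\mathcal K. \tag{13}
$$

Next we compare $\xi_Y(W)$ with $\xi_Z(E_+)$. Neither involves $\varphi$, and both are additive. So it suffices to treat one summand $\mathcal O(n)\otimes V$.

On a three-manifold every $Spin(3)$ bundle is trivial, and $V$ is the sum of a line bundle and a trivial bundle. Since $\Omega_3^{\rm spin}(\mathbb{CP}^\infty)=0$, the data $(Y,\nu,V)$ bound a spin four-manifold $X$. Then $Z$ bounds the sphere bundle $Z_X$.

Let $\tau$ be the transgression form for which $d\tau=p_1(TZ_X)-p_1(TX\oplus T_v)$. Here the first form uses the Levi-Civita connection and the second uses the direct sum connection. Applying (8) to $Z_X$, then Stokes' theorem and (11), gives

$$
\xi_Z(E_+)\equiv\int_XI_4+\int_YH_2,\qquad H_2=-\frac1{24}\,\pi_*\big(c_1(E_+)\wedge\tau\big). \tag{14}
$$

The form $H_2$ is gauge invariant and depends only on the data on $Y$.

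Finally, (8) and (11) give $\int_XI_4\equiv\xi_Y(W)$. Adding (13) and (14) proves (12) with $H=H_1+H_2$. ∎

Other choices of invariant connection on $\mathcal K$, or of metric and connection on $Z$, only change $H$ by further transgression forms. A microscopic Chern–Simons term for $G$ also only changes $H$. Its value on $Z$ is the integral of a gauge-invariant six-form over the interior of the tube, where the non-Abelian fields are smooth.

## 7. Monopoles with Charge $N>1$

Take $G=SU(2)$, $\lambda>0$ and $m=0$, apart from the small mass of the neutral component. Let $F=da$ be the unbroken $U(1)$ field strength, put $f=F/2\pi$, and define $s_k=\sum_{q>0}q^k$. Setting $n=2qN$ in (10) gives

$$
I_4=Ns_3\,f^2+\Big(\frac{s_3}{3}N^3-\frac{s_1}{12}N\Big)p_1(\nu)-\frac{s_1}{12}N\,p_1(T\Sigma). \tag{15}
$$

For $N=1$, the gravitational terms of $-2\pi I_4$ reproduce the zero-mode anomalies of [1].

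Two arguments against an $N^3$ term were given in [1]. The first is that there is no spherical monopole for $N>1$. This means that $Spin(3)$ has no fixed point on $\mathcal M$, but it remains a symmetry of the sigma model. The second is that there are only $2s_1N$ zero modes. However, each mode contributes the square of its angular momentum.

One might still suspect that the $N^3$ term is an artifact, removable by a counterterm involving the collective coordinates. The axially symmetric monopoles, which exist for all $N$ [20], rule this out.

**Theorem 4.** *Suppose $\mathcal M$ contains an axially symmetric configuration of charge $N\ge1$. There the index consists of one mode of each angular momentum*

$$
J_3=-qN+\tfrac12,\ -qN+\tfrac32,\ \dots,\ qN-\tfrac12\qquad\text{for each }q>0. \tag{16}
$$

*No gauge-invariant local three-form can change the coefficients of $p_1(\nu)$ and $p_1(T\Sigma)$ in (15).*

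*Proof.* The framed configuration is fixed by a circle in $\Gamma$ with generator $J_3+cT^3$, for some $c$. Along the symmetry axis this generator acts on the doublet bundle by a covariantly constant traceless matrix. Call its eigenvalues $\pm\kappa$.

At the two ends of the axis, its eigenvalues on the positive Higgs line are $(c+N)/2$ and $(c-N)/2$. These are distinct, so they must be opposite. Hence $c=0$. Restricting (7) to this fixed point gives (16).

Now suppose $\delta_1p_1(\nu)+\delta_2p_1(TX)+\delta_3f^2=dH'$ for a gauge-invariant local form $H'$. Take $X=S^2\times S^2$ and $f=0$. Let the spinor bundle of $\nu$ be the sum of the line bundle of bidegree $(1,1)$ and its dual.

The structure group then reduces to the axial circle, so $\varphi$ can be placed at the fixed point everywhere on $X$. We have $\int p_1(\nu)=8$ and $\int p_1(TX)=0$, which forces $\delta_1=0$. A K3 surface with trivial bundles gives $\delta_2=0$. ∎

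The origin of the cubic term is now visible. There are of order $N$ modes, with angular momenta of order $N$, and

$$
\tfrac12\operatorname{Tr}J_3^2=\sum_{q>0}\frac{(2qN)^3-2qN}{24}=\frac{s_3}{3}N^3-\frac{s_1}{12}N .
$$

For BPS monopoles with $0<\lambda<3$, the list (16) is the complete zero-mode spectrum.

Two known constructions provide checks [21]. For $T=\frac12$, (16) lists the weights of the irreducible $N$-dimensional representation that appears at the poles of Nahm data.

For $T=1$ and $\lambda=1$, the zero modes are tangent vectors to the moduli space. The axial monopole corresponds to the rational map $z^{-N}$, whose deformations are $z^{k}\cdot z^{-N}$ with $-N\le k\le N-1$. These are $2N$ consecutive weights, and they agree with (16) after the shift by $\frac12$ between vectors and spinors.

## 8. Comparison with M-theory and Open Questions

The $f^2$ term in (15) behaves differently from the other two, and it explains the role of the dyon. For $N=1$ the collective coordinates are a position and an angle $\vartheta$. Under $a\to a+d\epsilon$ the angle shifts as $\vartheta\to\vartheta+\epsilon$.

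Choose the connection on $\mathcal K$ for which the zero modes are neutral, as in [1]. The fermions then have no $U(1)$ anomaly, although the inflow does.

By Theorem 1, an isomorphism $\mathcal K\cong W$ is given by multiplying the multiplet $S_{2q}$ by $e^{iq\vartheta}$. On this multiplet the two $U(1)$ connections are $q\,d\vartheta$ and $qa$. The transgression form in (13) is therefore

$$
H_1=\frac{s_3}{4\pi^2}\,(a-d\vartheta)\wedge F . \tag{17}
$$

It corresponds to the world-sheet coupling $-\frac{s_3}{2\pi}\int_\Sigma\vartheta F$, of Goldstone–Wilczek type [22]. The variation of this coupling cancels the $f^2$ inflow.

The dyon is thus needed for anomaly cancellation, but as an ordinary compact scalar. The fermions already saturate the $p_1(T\Sigma)$ term, so Theorem 4 leaves no room for a chiral boson.

The chiral mode of [1] was found from the Abelian equation $(r^2g')'=\pm\beta g'$ for its radial profile $g$, where $\beta$ is a constant and the sign is the chirality. The solutions are $g'\propto r^{-2}e^{\mp\beta/r}$, and both are normalizable outside any finite radius. One sign is selected only by extending the Abelian equation to $r=0$, where it does not apply.

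The dyon does not absorb the whole gauge anomaly. The center of $SU(2)$ fixes $\vartheta$ and acts as $-1$ on the doublet zero mode. On $\mathbb{RP}^3$, turning on the nontrivial flat $\mathbb Z_2$ bundle multiplies $\alpha_{\rm zm}$ by $\pm i$ while leaving $H$ unchanged. This is a global anomaly that descent on the world-sheet fields does not detect. Theorem 3 shows that the bulk cancels it.

For M-theory, the model supports the argument of [4]. Here the cubic inflow can be compared with microscopic zero modes, and it gives their anomaly correctly for every $N$. The model also shows that an $N^3$ anomaly need not count fields. We have not derived the corresponding statement for M5-branes.

Two further questions remain. For symplectic Majorana fermions the local anomalies are half of those above, but Theorem 3 controls only the square of the global phase. Also, we have proved that a cancelling Wess–Zumino term exists, without computing its anomaly-free part from the massive modes.

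## 9. Conclusions

The anomalies of a smooth monopole string with Dirac fermions cancel against inflow, locally and globally, for all groups, representations and charges. For $SU(2)$ the zero modes carry a normal bundle anomaly of order $N^3$, which can be read off from their angular momenta on the axial monopole. At unit charge the spectrum is exactly the one conjectured in [1], for all Yukawa couplings. The dyon cancels the local $U(1)$ anomaly and has no gravitational anomaly.

## Appendix A. Tridiagonal Systems

Call a $k$-dimensional subspace of $\mathbb R^d$ *nonnegative* if it has a basis whose $k\times k$ minors are all $\ge0$. Call it *positive* if they are all $>0$.

Positivity of tridiagonal flows and its link with transversality are classical [23]. We need a version for two singular endpoints.

**Lemma.** *Let $C(r)$, $0<r<\infty$, be a continuous real symmetric tridiagonal $d\times d$ matrix with all $C_{i,i+1}>0$. Let $\Theta_0$ and $\Theta_\infty$ be symmetric involutions whose $+1$ eigenspaces are nonnegative, of dimensions $p_0$ and $p_\infty$. Suppose that $\{\Theta,C\}\ge3/(2r)$ near each end, for the corresponding $\Theta$. Then the $L^2$ solutions of $u'=Cu$ form a space of dimension $\max(p_0-p_\infty,0)$.*

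*Step 1: positivity.* The minors $\omega$ of $k$ solutions obey $\omega'=C^{[k]}\omega$, where $C^{[k]}$ is the induced derivation on $\Lambda^k\mathbb R^d$. Replacing an index $i$ by $i\pm1$ never reorders an index set. Hence the off-diagonal entries of $C^{[k]}$ are zero or equal to some $C_{i,i+1}$, and they connect all index sets.

Remove the diagonal by integrating factors. The ordered exponential then has strictly positive entries. So forward evolution takes nonnegative subspaces to positive ones. The same holds for backward evolution under the adjoint equation $v'=-Cv$.

We also note a consequence used in Section 3. For an invertible matrix of this tridiagonal type, the wedge product of the eigenvectors with positive eigenvalue spans the top eigenspace of $C^{[k]}$, where $k$ is their number. By the Perron–Frobenius theorem, the positive eigenspace is therefore nonnegative.

*Step 2: the ends.* For a solution of $x'=\pm Cx$, put $Q=\pm\,x^T\Theta x$. Near either end,

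$$
Q'\ge\frac{3|x|^2}{2r}\ge\frac{3|Q|}{2r}.
$$

Call $x$ *good* at $0$ if $Q\ge0$ near $0$, and good at $\infty$ if $Q\le0$ near $\infty$. Then $|Q|$ is $O(r^{3/2})$ or $O(r^{-3/2})$ respectively. Integrating the first inequality gives

$$
\int_r^{2r}|x|^2=O(r^{5/2})\ \text{ at }0,\qquad \int_r^{2r}|x|^2=O(r^{-1/2})\ \text{ at }\infty .
$$

Good solutions are thus square integrable at that end.

The pairing $u\cdot v$ between solutions of the two equations is constant. If $u$ is square integrable at an end and $v$ is good there, the Cauchy–Schwarz inequality on $[r,2r]$ forces $u\cdot v=0$.

Take the solutions $u$ with $u(\epsilon)$ in the $+1$ eigenspace of $\Theta_0$. Let $\epsilon\to0$ along a sequence on which these spaces converge in the Grassmannian. The limit $\mathcal A$ has dimension $p_0$. It consists of good solutions because $Q$ is increasing. It is nonnegative at every $r$, and hence positive by Step 1.

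The $-1$ eigenspace similarly yields $d-p_0$ independent adjoint solutions that are good at $0$. They annihilate every solution that is square integrable at $0$. So $\mathcal A$ is exactly the space of such solutions.

At infinity, the same construction with the $+1$ eigenspace gives a positive space $\mathcal B$ of good adjoint solutions, of dimension $p_\infty$. The $-1$ eigenspace gives $d-p_\infty$ independent good solutions of $u'=Cu$. So the solutions that are square integrable at infinity form exactly $\mathcal B^\perp$.

*Step 3: transversality.* The required space is $\mathcal A\cap\mathcal B^\perp$. Its dimension is $p_0$ minus the rank of the pairing between $\mathcal A$ and $\mathcal B$.

Suppose $p_0\ge p_\infty$, and let $D=\{1,\dots,p_0-p_\infty\}$. The positive minors of the two spaces satisfy

$$
\langle\omega_{\mathcal A},\,e_D\wedge\omega_{\mathcal B}\rangle=\sum_{I\cap D=\emptyset}(\omega_{\mathcal A})_{D\cup I}\,(\omega_{\mathcal B})_I>0 .
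$$

The left side is the determinant of the inner products of a basis of $\mathcal A$ with the vectors $e_i$, $i\in D$, together with a basis of $\mathcal B$. Hence the pairing has rank $p_\infty$. If $p_0<p_\infty$, exchanging the two spaces gives rank $p_0$. ∎

## Appendix B. Absence of Modes of the Opposite Chirality

For $\lambda=1$ the vanishing of $\ker L^\dagger$ is standard [24]. We extend it to $0<\lambda<3$, for any group, representation and bare mass.

In the conventions of (3), the BPS equation is $B=-\nabla\Phi$, and $(\sigma\cdot\nabla)^2=\nabla^2+\sigma\cdot B$. Let $L^\dagger\psi=0$, so that $\sigma\cdot\nabla\psi=-M\psi$. Integration by parts gives

$$
\langle\psi,\sigma\cdot(\nabla M)\psi\rangle=-2\operatorname{Re}\langle\sigma\cdot\nabla\psi,M\psi\rangle=2\|M\psi\|^2 .
$$

Since $\nabla M=\lambda\nabla\Phi$, it follows that

$$
\|M\psi\|^2=\|\sigma\cdot\nabla\psi\|^2=\|\nabla\psi\|^2+\frac2\lambda\|M\psi\|^2 .
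$$

Pointwise $|\sigma\cdot\nabla\psi|^2\le3|\nabla\psi|^2$. Therefore

$$
\Big(\frac23-\frac2\lambda\Big)\|M\psi\|^2\ge0 .
$$

For $0<\lambda<3$ this forces $M\psi=0$. Then $\nabla\psi=0$, and a square integrable parallel spinor vanishes. ∎
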